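\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Zhu's algebra and the $C_2$-algebra in types $B$, $D$, $G_2$, $F_4$ and $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $C_2$-algebra of the affine vertex operator algebra $L(k\Lambda_0)$ is the associated graded of its Zhu algebra, for every positive integer $k$ and every simple Lie algebra other than $E_7$ and $E_8$. This settles the conjecture of Feigin and Littelmann for classical Lie algebras and extends it to three exceptional types. The proof constructs a divisor with mild singularities from level one data and reaches all levels by the Kawamata--Viehweg vanishing theorem.
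\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a simple complex Lie algebra with highest root $\theta$, and let $L(k\Lambda_0)$ be the vacuum standard module of level $k$ for the affine Lie algebra $\hat\g$. The monomial vectors $x_1(-1)\cdots x_s(-1)v_{k\Lambda_0}$ span the $C_2$-algebra
$$
R_k=L(k\Lambda_0)\big/\big(\g\otimes t^{-2}\C[t^{-1}]\big)L(k\Lambda_0).
$$
This algebra maps onto the associated graded of Zhu's algebra $A_k$, and therefore
\begin{equation}\label{E:ineq}
\dim R_k\ \geq\ \dim A_k=\sum_{\langle\lambda,\theta^\vee\rangle\leq k}\big(\dim V(\lambda)\big)^2 ,
\end{equation}
where $\lambda$ runs through dominant integral weights of $\g$. Gaberdiel and Gannon \cite{GG} asked when equality holds. Feigin and Littelmann \cite{FL} conjectured that it holds for all classical $\g$ and all $k$.

We prove this conjecture, and we also prove equality at all levels for $G_2$, $F_4$ and $E_6$. The idea is to pass to dual spaces. The dual of $R_k$ is a space $\cP_k$ of polynomials on $\g$, and the dual of $\gr A_k$ is a subspace $\cI_k\subset\cP_k$ spanned by initial forms of matrix coefficients. We show that $\cI_k=\cP_k$ follows from the possibility of extracting roots,
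$$
g^n\in\cI_m\quad\Longrightarrow\quad g\in\cI_{\lfloor m/n\rfloor}.
$$
We obtain this implication from a vanishing theorem. Its hypothesis concerns only $\cI_1$, and we check it by a short computation with Pfaffians.

Equality in \eqref{E:ineq} was proved in \cite{GG} for $\mathfrak{sl}_2$, and at level one for simply laced $\g\ne E_8$. It was proved at all levels in \cite{FFL} for type $A$ and in \cite{FL} for type $C$. The proof in type $C_\ell$ identifies $R_k$ with a module for $C_{2\ell}$. An affine form of this doubling is used by Primc and Trup\v cevi\'c \cite{PT} to prove linear independence of a monomial spanning set of $L(k\Lambda_0)$ in type $C_\ell^{(1)}$. For orthogonal algebras doubling gives only a proper quotient of $R_k$ (see \cite{FL}), so a different method is needed.

Anticanonical divisors of maximal multiplicity at a point, which we use, go back to the work \cite{LMP} on Frobenius splittings. They were related to the PBW filtration in \cite{H}. The way we lift sections from a divisor is standard in birational geometry (cf.\ \cite[Chapter 9]{L}).

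Some exception is necessary: by \cite{GG}, the inequality \eqref{E:ineq} is strict for $E_8$ at every level $k\neq2$. Our argument does not decide the case of $E_7$, and it does not give the graded character of $R_k$.

\section{Vacuum standard modules and initial forms}

\subsection{Zhu's algebra and the $C_2$-algebra}
Let $G$ be the simply connected group of $\g$, with a maximal torus $T$ and a Borel subgroup $B\supset T$. Let $e$ be a root vector for $\theta$, and let $O=G\cdot e$ be the minimal nilpotent orbit. The coroot $\theta^\vee$ defines a grading
$$
\g=\g_{-2}+\g_{-1}+\g_0+\g_1+\g_2,\qquad \g_2=\C e,\qquad \g_0=\C\theta^\vee\oplus\mathfrak l,
$$
where $\mathfrak l$ centralizes $e$. We have $[\g,e]=\C\theta^\vee+\g_1+\g_2$, and we set
$$
\kappa=\dim O=2\langle\rho,\theta^\vee\rangle .
$$

We use the following presentations (see \cite{FZ} and \cite[Section 1]{FL}):
$$
A_k=U(\g)/\langle e^{k+1}\rangle\cong\bigoplus_{\langle\lambda,\theta^\vee\rangle\leq k}\End V(\lambda),\qquad
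R_k=S(\g)/\langle x^{k+1}\mid x\in O\rangle .
$$
The PBW filtration of $U(\g)$ gives a surjection $R_k\to\gr A_k$. Our main result is the following.

\begin{theorem}\label{T:main}
Let $\g$ be a simple Lie algebra not of type $E_7$ or $E_8$. For every positive integer $k$ the map $R_k\to\gr A_k$ is an isomorphism. In particular, as a $\g$-module,
$$
R_k\cong\bigoplus_{\langle\lambda,\theta^\vee\rangle\leq k}V(\lambda)\otimes V(\lambda)^* .
$$
\end{theorem}

In view of \cite{FFL} and \cite{FL}, we assume from now on that $\g$ is $\so_N$ with $N\geq7$, or is of type $G_2$, $F_4$ or $E_6$.

\subsection{Initial forms of matrix coefficients}
For $x\in\g$ let $\partial_x$ be the directional derivative on $\C[\g]$. The graded dual of $R_k$ is
$$
\cP_k=\{f\in\C[\g]\mid \partial_x^{k+1}f=0\ \text{for all }x\in O\}.
$$
Let $\cM_k\subset\C[G]$ be the span of the matrix coefficients of the modules $V(\lambda)$ with $\langle\lambda,\theta^\vee\rangle\leq k$. For $0\neq F\in\C[G]$ let $\ini F$ be the lowest nonzero homogeneous term of the Taylor series of $F(\exp x)$. Set
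$$
\cI_k=\operatorname{span}\{\ini F\mid 0\neq F\in\cM_k\}.
$$
This is a graded $G$-module of dimension $\dim\cM_k=\dim A_k$. Each of its nonzero homogeneous elements is the initial form of an element of $\cM_k$.

From $\cM_k\cM_l\subset\cM_{k+l}$ we get $\cI_k\cI_l\subset\cI_{k+l}$. The left invariant vector field $L_x$ preserves $\cM_k$, and $\ini(L_xF)=\partial_x\ini F$ whenever the right side is nonzero. Hence $\cI_k$ is closed under all derivatives. Since $L_x^{k+1}\cM_k=0$ for $x\in O$, we also get $\cI_k\subset\cP_k$.

\begin{remark}\label{R:reduction}{\em
By comparison of dimensions, Theorem \ref{T:main} is equivalent to the opposite inclusion $\cP_k\subset\cI_k$. This is what we prove in Section \ref{S:proof}.
}\end{remark}

\subsection{Initial forms of level one}\label{S:one}
Let $V$ be the vector representation of $\so_N$, or the module of dimension $7$, $26$, $27$ for $G_2$, $F_4$, $E_6$ respectively. Both $V$ and $V^*$ have level one. The functions $\gamma\mapsto\gamma-1$ and $\gamma\mapsto\gamma+\gamma^{-1}-2$ from $G$ to $\End V$ show that $\cI_1$ contains all linear forms and all matrix entries of $x^2\in\End V$.

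For $\g=\so_N=\Lambda^2V$ we fix a basis of $V$ consisting of vectors $u_i$, $u_{\underline i}$ of weights $\epsilon_i$, $-\epsilon_i$, together with $u_0$ of weight $0$ if $N$ is odd. Then $e=u_1\wedge u_2$. The group $G$ lies in the even Clifford algebra, which we identify with $\Lambda^{\rm even}V$ as a vector space. Linear functionals on this algebra are matrix coefficients of the spin module $S$, so they lie in $\cM_1$. The component of $\exp x$ in $\Lambda^{2j}V$ begins with a nonzero multiple of $x^{\wedge j}$. Hence \emph{all principal Pfaffians of $x$ lie in $\cI_1$}.

Next, the class function $\chi_V-N-8(\chi_S/\dim S-1)$ lies in $\cM_1$. On the Cartan subalgebra it equals
$$
\sum_i(2\cosh\epsilon_i-2)-8\Big(\prod_i\cosh\frac{\epsilon_i}2-1\Big)
=\frac1{16}\Big(2\sum_i\epsilon_i^4-\big(\sum_i\epsilon_i^2\big)^2\Big)+\cdots .
$$
So $\cI_1$ contains an invariant quartic $\phi_4$ which equals $(\epsilon_1+\epsilon_2)^2(\epsilon_1-\epsilon_2)^2$ on the Cartan subalgebra of $\so_4$. Thus $\phi_4$ restricts on $\so_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ to the product of the two Casimir forms.

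For $E_6$ write
$$
\g=\so_{10}\oplus\C z\oplus S_+\oplus S_-,
$$
where $S_\pm$ are the half-spin modules and $z$ acts on them by $\pm1$. The function $\chi_V-\chi_{V^*}$ has an odd Taylor series, and $E_6$ has no invariants of degree $1$ or $3$. On the Cartan subalgebra of $\so_{10}$ this function equals $\pm\prod_{i=1}^52\sinh(\epsilon_i/2)$. So $\cI_1$ contains an invariant quintic $\phi_5$ whose restriction to $\so_{10}$ is the Pfaffian.

For the embeddings $G_2\subset\so_7$ and $F_4\subset E_6$, modules of level one restrict to sums of modules of level at most one. Hence restriction of polynomials maps $\cI_1$ to $\cI_1$ in both cases.

Let $\mathfrak a_j\subset\C[\g]$ be the ideal generated by the elements of $\cI_1$ of degree $j$.

\begin{lemma}\label{L:quadrics}
The ideal $\mathfrak a_2$ is the ideal of the variety $\overline O=O\cup\{0\}$.
\end{lemma}
\begin{proof}
By a theorem of Kostant, the ideal of $\overline O$ is generated by quadrics (cf.\ \cite[Section 3.5]{BK}). These quadrics form the degree two part of $\cP_1$, which is the complement of $V(2\theta)$ in $S^2\g^*$.

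For $\so_N$ this complement is $\Lambda^4V\oplus S^2V$, and it is spanned by the coordinates of $x\wedge x$ and of $x^2$. For $G_2$, $F_4$, $E_6$ it is the sum of the trivial module and one irreducible module, of dimension $27$, $324$, $650$ respectively. Both summands occur among the entries of $x^2$, because $x^2$ is neither always traceless nor always scalar.
\end{proof}

\subsection{Log canonical products of ideals}
Let $X$ be a smooth variety and let $\mathfrak b=\prod\mathfrak b_j^{c_j}$ be a formal product of nonzero ideals with rational exponents $c_j\geq0$. It is \emph{log canonical} (lc) at $p\in X$ if
$$
\sum_j c_j\ord_E\mathfrak b_j\leq1+\ord_EK_{X'/X}
$$
for every proper birational morphism $X'\to X$ with $X'$ smooth and every prime divisor $E\subset X'$ whose image contains $p$. It is \emph{klt} if all these inequalities are strict. The same terms apply to effective $\mathbb Q$-divisors. The set of points where $\mathfrak b$ is not lc is closed. We use the following standard facts (see \cite[Chapter 9]{L}, in particular Section 9.5.D for semicontinuity).
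\begin{itemize}
\item[(a)] Enlarging the ideals or lowering the exponents preserves the lc property. So in proving it we may replace a factor $\mathfrak c^{a+b}$ by $\mathfrak c_1^a\mathfrak c_2^b$, where $\mathfrak c_1,\mathfrak c_2\subset\mathfrak c$.
\item[(b)] A product of distinct coordinates is lc. So is a product of lc products in disjoint sets of variables.
\item[(c)] (Semicontinuity.) Give positive weights to affine coordinates centered at $p$. Replace each $\mathfrak b_j$ by the ideal generated by the lowest weight parts of some of its elements. If the resulting product is lc at $p$, then so is $\mathfrak b$.
\end{itemize}

\begin{lemma}\label{L:Borel}
Let $W$ be a $B$-module, and let $\mathfrak b_j$ be generated by a $B$-stable space of forms of degree $d_j$ on $W$. Suppose that $\sum c_jd_j\leq\dim W$ and that $\mathfrak b=\prod\mathfrak b_j^{c_j}$ is lc at every $B$-eigenvector. Then $\mathfrak b$ is lc on $W$.
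\end{lemma}
\begin{proof}
The non-lc locus in $\mathbb P(W)$ is closed, $B$-stable and without fixed points. It is therefore empty by Borel's theorem. Now blow up the origin of $W$. Locally we obtain the product of the pair on $\mathbb P(W)$ with a line, on which the exceptional divisor has coefficient $\sum c_jd_j-(\dim W-1)\leq1$.
\end{proof}

Divide the entries $w_{ab}$, $a<b$, of a generic skew $m\times m$ matrix into the $2m-3$ antidiagonals $a+b=\text{const}$. Let $p_j(m)$ be the number of antidiagonals with $j$ entries. Their sizes are $1,1,2,2,\dots,2,2,1,1$, so that
$$
\sum_j jp_j(m)=\binom m2,\qquad p_{j+1}(m+2)=p_j(m),\qquad p_1(m)=4\ \text{ for } m\geq4 .
$$
For each antidiagonal take the Pfaffian on the set of indices occurring in it. Let $\Pi_m$ be the product of these $2m-3$ Pfaffians.

Give $w_{ab}$ the weight $ab$. By the rearrangement inequality, the lowest term of each of these Pfaffians is the product of its antidiagonal (cf.\ \cite{HT}). So the lowest term of $\Pi_m$ is $\pm\prod w_{ab}$, and \emph{$\Pi_m$ is lc}. Write $\mathfrak p_j$ for the ideal of Pfaffians of degree $j$. By (a) and the inclusion $\mathfrak p_3\subset\mathfrak p_2$ we obtain:
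\begin{equation}\label{E:Pf}
\mathfrak p_2^4\mathfrak p_3^3\ \text{ is lc on }\Lambda^2\C^7,\qquad
\mathfrak p_2^5\ \text{ is lc on }\Lambda^2\C^6 .
\end{equation}

\section{The proof of equality of dimensions}\label{S:proof}

We consider the product $\mathfrak a=\prod\mathfrak a_j^{c_j}$ with the following nonzero exponents:
$$
\begin{array}{c|c|c|l}
\g&\dim\g&\kappa&\\ \hline
\so_N&\binom N2&2N-6&c_2=3,\ \ c_3=p_3(N)+2,\ \ c_j=p_j(N)\ \text{ for } j\geq4\\
G_2&14&6&c_1=1,\ \ c_2=2,\ \ c_3=3\\
F_4&52&16&c_3=12,\ \ c_4=4\\
E_6&78&22&c_3=34/3,\ \ c_4=11
\end{array}
$$
In every case
\begin{equation}\label{E:numbers}
\sum_j jc_j=\dim\g,\qquad \kappa\leq\sum_j c_j\leq\kappa+\tfrac13 .
\end{equation}
We first prove that $\mathfrak a$ is lc, and then use this to extract roots of initial forms.

\begin{example}{\em
Let $\g=\so_7$, so that $\kappa=8$. The Pfaffians alone give the lc product $\mathfrak p_1^4\mathfrak p_2^4\mathfrak p_3^3$. It has the required degree $21$, but the sum of its exponents is $11$, and our argument needs this sum to be less than $\kappa+\frac12$. The derivatives of $\phi_4$ supply further cubics of level one. With them we can trade four linear forms and one quadric for two cubics. The result is $\mathfrak a_2^3\mathfrak a_3^5$, of degree $21$ and with sum of exponents $8$.
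}\end{example}

For $f\in\cI_1$ we have $\partial_x^2f=0$ for all $x\in O$. In particular,
$$
f(e+x)=\partial_ef(x)+f(x).
$$
Differentiating $\partial_x^2f=0$ along $O$ at $e$ gives $\partial_{[y,e]}\partial_ef=0$ for all $y\in\g$. So $\partial_ef$ is a polynomial on the $B$-module
$$
W=\g/[\g,e]\cong\mathfrak l+\g_{-1}+\g_{-2},\qquad \dim W=\dim\g-\kappa .
$$
Let $\mathfrak b_j\subset\C[W]$ be generated by the forms $\partial_ef$ with $f\in\cI_1$ of degree $j$, and set $\mathfrak b=\prod\mathfrak b_j^{c_j}$. The ideal $\mathfrak b_1$ is the unit ideal. By Lemma \ref{L:quadrics}, $\mathfrak b_2$ is the ideal of the origin.

\begin{lemma}\label{L:so}
For $\g=\so_N$ the product $\mathfrak b$ is lc at the origin of $W$.
\end{lemma}
\begin{proof}
Here $W=\mathfrak{sl}_2\oplus\Lambda^2\bar V$. The summand $\mathfrak{sl}_2$ belongs to the root $\epsilon_1-\epsilon_2$, and $\bar V$ is spanned by all basis vectors except $u_1,u_2$. Take coordinates $y_0,y_+,y_-$ on $\mathfrak{sl}_2$ in which the Casimir form is $q=y_0^2+y_+y_-$. Let $w$ denote the coordinates on $\Lambda^2\bar V$, and among them let $\sigma$ be the coordinate on $\g_{-2}$.

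The cubic $\Psi=\partial_e\phi_4$ has degree $-2$ in the grading by $\theta^\vee$. So it has no term free of $w$, and its part linear in $w$ is $\sigma$ times a quadratic form in $y$. This part is determined by the restriction of $\phi_4$ to $\so_4$. Up to a nonzero factor we get
$$
\Psi=\sigma q+(\text{terms of degree at least two in }w).
$$
Give the variables $y$ weight $1$ and the variables $w$ weight $2$. Then $\partial\Psi/\partial\sigma$ and $\partial\Psi/\partial y_0$ are elements of $\mathfrak b_3$ with lowest parts $q$ and $2\sigma y_0$.

Every Pfaffian of degree $j$ in $w$ lies in $\mathfrak b_{j+1}$. Order the basis of $\bar V$ so that $\sigma$ is one of the four linear factors of $\Pi_{N-2}(w)$. We take the other three linear factors from $\mathfrak b_2$. For $j\geq2$ we take the $p_j(N-2)=p_{j+1}(N)$ factors of degree $j$ from $\mathfrak b_{j+1}$. Together with the two derivatives of $\Psi$, this makes exactly $c_j$ elements of each $\mathfrak b_j$. The product of their lowest parts is
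$$
2y_0q\cdot\Pi_{N-2}(w).
$$
For suitable weights $y_0q$ has lowest term $y_0y_+y_-$, so it is lc. The lemma follows from (a), (b) and (c).
\end{proof}

\begin{lemma}\label{L:exc}
For $\g$ of type $G_2$, $F_4$ or $E_6$ the product $\mathfrak b$ is lc on $W$.
\end{lemma}
\begin{proof}
In these types $\mathfrak l$ is simple. No root vector of $\g_{-1}+\g_{-2}$ is annihilated by $\g_1$ in $W$. Hence the only $B$-stable line in $W$ is spanned by the highest root vector $e'$ of $\mathfrak l$. By \eqref{E:numbers} we have $\sum(j-1)c_j\leq\dim W$. So by Lemma \ref{L:Borel} it suffices to prove that $\mathfrak b$ is lc at $e'$. At this point $\mathfrak b_1$ and $\mathfrak b_2$ are trivial.

\emph{Type $G_2$.} We embed $\g$ in $\so_7$ so that $\epsilon_1=\epsilon_2+\epsilon_3$ on its Cartan subalgebra. Its long root vectors are root vectors of $\so_7$. Each short root vector is a combination of two root vectors of $\so_7$ with both coefficients nonzero. The vector $e'$ has weight $\epsilon_3$, and we scale it so that its image in $\Lambda^2\bar V$ is $u_3\wedge u_0$.

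The ideal $\mathfrak b_3$ contains the three quadratic Pfaffians on $\Lambda^2\bar V$ whose index sets contain $3$ and $0$. Their linear parts at $e'$ are, up to sign, the coordinates of $u_{\underline a}\wedge u_{\underline b}$ for $1\leq a<b\leq3$. These are nonzero on $W$ and have distinct weights, so they are independent. Hence $\mathfrak b_3^3$ is lc at $e'$.

\emph{Type $E_6$.} Ordered pairs of orthogonal roots are conjugate under the Weyl group. So we may assume that $e=u_1\wedge u_2$ and $e'=u_1\wedge u_{\underline2}$ in $\so_{10}$. Let $V_8$ be spanned by $u_i,u_{\underline i}$ for $2\leq i\leq5$, and let $V_7$ be spanned by the same vectors without $u_2$. Let $S'_\pm\subset S_\pm$ be spanned by the weight vectors whose weight has $\epsilon_1$-coordinate $-\frac12$. Consider the subspace
$$
\Sigma=\Lambda^2V_7\oplus(u_{\underline1}\wedge V_8)\oplus S'_+\oplus S'_-\subset W,
$$
with coordinates $Y$, $v$, $s$, $s'$ on the four summands. Their $\epsilon_1$-weights are $0$, $-1$, $-\frac12$, $-\frac12$. For $x\in\Sigma$ put
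$$
\Phi(x)=(\partial_e\phi_5)(e'+x)=\partial_{e'}\partial_e\phi_5(x)+\partial_e\phi_5(x).
$$
The first summand is a cubic of $\epsilon_1$-weight $-2$, and the second is a quartic of $\epsilon_1$-weight $-1$. By invariance under $z$, every monomial has equal degrees in $s$ and $s'$. So only monomials of the forms $vvY$, $vss'$, $vYYY$ and $ss'YY$ can occur. Those without $s,s'$ are read off from the Pfaffian on $\so_{10}$, and we find
\begin{equation}\label{E:Phi}
\Phi=\tau(v,s,s')+\sum_{i=1}^7\pm v_i\Pf_i(Y)+(\text{terms }ss'YY).
\end{equation}
Here $\tau$ is trilinear, $v_1,\dots,v_7$ are the coordinates on $u_{\underline1}\wedge V_7$, and $\Pf_i$ are the seven cubic Pfaffians of $Y$.

We claim that $\tau$ is a nonzero multiple of the triality form of $\so(V_8)$. If $a\in V_8$ is isotropic, then $u_1\wedge a\in\overline O$. So the equivariant map $ab\mapsto\partial_{u_1\wedge a}\partial_{u_1\wedge b}\phi_5$ vanishes on the traceless part of $S^2V_8$. Therefore $\partial_{e'}\partial_e\phi_5$ is $\so(V_8)$-invariant, and $\tau$ is a multiple of the triality form.

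To see that $\tau\neq0$, write the roots in $S_\pm$ with a sixth coordinate $\pm\sqrt3/2$. The five roots
$$
\epsilon_1+\epsilon_2,\quad \epsilon_3-\epsilon_1,\quad \epsilon_1-\epsilon_2,\quad
\tfrac12(-1,1,-1,1,1,\sqrt3),\quad -\tfrac12(1,1,1,1,1,\sqrt3)
$$
form an extended Dynkin diagram of type $A_4$. All subsystems $A_4$ of $E_6$ are conjugate, and on $\mathfrak{sl}_5\subset\so_{10}$ the Pfaffian is the determinant up to sign. Hence the product of the five corresponding coordinates occurs in $\phi_5$. This proves the claim. In particular, the bilinear form $\tau(v,\cdot,\cdot)$ has rank at least $4$ for every $v\neq0$.

The first derivatives of $\Phi$ are restrictions of elements of $\mathfrak b_4$ to $e'+\Sigma$, and the second derivatives are restrictions of elements of $\mathfrak b_3$. Give $Y,v$ weight $1$, give $s,s'$ weight $2$, and give a large weight to the coordinates on a complement of $\Sigma$ in $W$. By \eqref{E:Phi}, the lowest parts of these derivatives generate at least the following ideals:
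\begin{equation}\label{E:lowest}
\begin{aligned}
\mathfrak b_4:&\quad \mathfrak q=(\partial\tau/\partial s,\ \partial\tau/\partial s'),\quad \mathfrak p_3(Y);\\
\mathfrak b_3:&\quad (s,s'),\quad (v),\quad \mathfrak p_2(Y).
\end{aligned}
\end{equation}
Here $\mathfrak p_3(Y)$ comes from $\partial\Phi/\partial v$. The last three ideals come from differentiating in $v$ and one of $s,s'$, in $s$ and $s'$, and in $v$ and $Y$ respectively.

The product $\mathfrak q^8(s,s')^8$ is lc. Indeed, blow up $\{v=0\}$, and let $t$ be a local equation of the exceptional divisor, whose discrepancy is $7$. By the rank bound, $t^{-1}\mathfrak q$ locally contains eight forms that are linear in $(s,s')$ and pointwise independent. Complete them to a basis of linear forms by eight elements of $(s,s')$. Together with $t^{8-7}$ we obtain a product of distinct local coordinates.

By \eqref{E:Pf} and (b), the product $\mathfrak q^8\mathfrak p_3^3\cdot(s,s')^8\mathfrak p_2^4$ is lc. Hence $\mathfrak b_4^{11}\mathfrak b_3^{12}$ is lc at $e'$, which is more than we need.

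\emph{Type $F_4$.} We have $\g=\so_9\oplus S\subset E_6$. Here $\so_9$ fixes a non-isotropic vector in the span of $u_5,u_{\underline5}$, and $S$ is the graph of an isomorphism of $\so_9$-modules $S_+\to S_-$. The vectors $e$ and $e'$ are the same as for $E_6$. On $\Sigma\cap\g$ we have $Y\in\Lambda^2\C^6$, $v\in\C^7$ and $s\in\C^8$, while $s'$ is determined by $s$.

We restrict the polynomials used in \eqref{E:lowest}. The blow-up of $\{v=0\}$ now has discrepancy $6$, and $t^{-1}\mathfrak q$ locally contains four independent linear forms in $s$. The same argument shows that $\mathfrak q^4(s)^4(v)^3$ is lc. By \eqref{E:Pf} it remains lc after multiplication by $\mathfrak p_2^5$. Hence $\mathfrak b_4^4\mathfrak b_3^{12}$ is lc at $e'$.
\end{proof}

\begin{lemma}\label{L:Delta}
There are homogeneous $f_i\in\cI_1$ and rational $b_i>0$ such that the divisor $\Delta=\sum b_i\dv f_i$ on $\mathbb P(\g)$ is klt, and
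$$
\sum b_i\deg f_i=\dim\g,\qquad \sum b_i\leq\kappa+\tfrac25 .
$$
\end{lemma}
\begin{proof}
By Lemmas \ref{L:so} and \ref{L:exc} and by (c), the product $\mathfrak a$ is lc at $e$. By Lemma \ref{L:Borel} it is lc everywhere. So $\mathfrak a^{1-\varepsilon}$ is klt on $\mathbb P(\g)$ for a small rational $\varepsilon>0$.

Fix a large integer $r$. For each $j$ with $c_j>0$ take $r$ general elements of $\cI_1$ of degree $j$, each with coefficient $(1-\varepsilon)c_j/r$. Add a general linear form with coefficient $\varepsilon\dim\g$. The resulting divisor is klt by Bertini's theorem on a log resolution of $\mathfrak a$. The numerical conditions follow from \eqref{E:numbers}.
\end{proof}

We now describe $\cM_k$ by an order of pole. The coroot $\theta^\vee$ is conjugate to a simple coroot, so $T=\theta^\vee(\C^\times)\times T'$ for some subtorus $T'$. Let $U^\pm$ be the opposite maximal unipotent subgroups. On the big cell $U^-TU^+$ let $t$ be the coordinate on the factor $\theta^\vee(\C^\times)$. We regard $D=\{t=\infty\}$ as a prime divisor on a birational model of $G$.

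\begin{lemma}\label{L:pole}
A function $F\in\C[G]$ lies in $\cM_k$ if and only if $\ord_DF\geq-k$. An invariant volume form $\omega$ on $G$ satisfies $\ord_D\omega=-\kappa-1$.
\end{lemma}
\begin{proof}
Let $F\neq0$, and let $k$ be minimal with $F\in\cM_k$. Clearly $F$ has degree at most $k$ in $t$. Let $\pi\in\bigoplus_{\langle\lambda,\theta^\vee\rangle=k}\End V(\lambda)$ be the projection onto the $k$-eigenspace of $\theta^\vee$. The coefficient of $t^k$ in $F$ is a nonzero linear functional on this direct sum, evaluated at $u^-t'\pi u^+$.

Let $P^\pm$ be the opposite parabolic subgroups defined by $\theta^\vee$, and let $G_0$ be their common Levi subgroup. Then $P^+\pi=G_0\pi=\pi G_0=\pi P^-$, so $U^-T\pi U^+$ is dense in $G\pi G$. The latter set spans the direct sum, because the summands are non-isomorphic irreducible $G\times G$-modules and $\pi$ has a nonzero component in each. Hence the coefficient of $t^k$ is nonzero.

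On the big cell, $\omega$ is the character $2\rho$ times the product of the invariant forms on $U^-$, $T$ and $U^+$. Its dependence on $t$ is therefore $t^\kappa\,dt/t$.
\end{proof}

For a nonzero homogeneous $g\in\C[\g]$ set
$$
\delta(g)=\min\{k\mid g\in\cI_k\}.
$$
This is finite because linear forms lie in $\cI_1$, and $\delta(gg')\leq\delta(g)+\delta(g')$.

\begin{lemma}\label{L:lifting}
For all $n\geq1$ we have $\delta(g)\leq\delta(g^n)/n+\frac25$.
\end{lemma}
\begin{proof}
Let $d=\deg g$ and $m=\delta(g^n)$. Choose $F_0\in\cM_m$ with $\ini F_0=g^n$. For the forms $f_i$ of Lemma \ref{L:Delta} choose $F_i\in\cM_1$ with $\ini F_i=f_i$.

Let $\bar G$ be the projective closure of a closed embedding of $G$ in an affine space. Let $X$ be the blow-up of $\bar G$ at the identity, with exceptional divisor $E_X=\mathbb P(\g)$. Choose a birational morphism $\mu\colon Z\to X$, with $Z$ smooth and projective, such that $D$ appears as a divisor on $Z$. Let $E$ be the strict transform of $E_X$, and let $H$ be the pullback of the hyperplane at infinity. We may assume that $D$, $E$, $H$, the $\mu$-exceptional divisors and the divisors of $\omega$, $F_0$, $F_i$ together have simple normal crossing support. For a small rational $\eta>0$ put
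$$
\Theta=\tfrac1n\dv F_0+\sum b_i\dv F_i,\qquad \mathcal L=\dv\omega+\lceil\eta H-\Theta\rceil .
$$

The Kawamata--Viehweg theorem \cite[Section 9.1.C]{L} states that $H^1(Z,K_Z+\lceil M\rceil)=0$ for every nef and big $\mathbb Q$-divisor $M$ with simple normal crossing support. Since $\Theta$ is numerically trivial, it applies to $M=\eta H-\Theta$. So the restriction map
\begin{equation}\label{E:res}
H^0(Z,\mathcal L+E)\longrightarrow H^0\big(E,(\mathcal L+E)|_E\big)
\end{equation}
is surjective.

We show that $g$ defines a section on the right. Over a neighborhood of $E_X$ we have $H=0$ and
$$
\dv\omega=K_{Z/X}+(\dim\g-1)\mu^*E_X,\qquad \Theta=(d+\dim\g)\mu^*E_X+\mu^*\Theta_X,
$$
where $\Theta_X$ does not contain $E_X$ and $\Theta_X|_{E_X}=\dv g+\Delta$. Hence over this neighborhood
$$
\mathcal L+E=-d\,\mu^*E_X+(K_{Z/X}+E-\mu^*E_X)-\lfloor\mu^*\Theta_X\rfloor .
$$
Let $\nu\colon E\to E_X$ be the restriction of $\mu$. By adjunction, the middle term restricts to $K_{E/E_X}$. By the normal crossing condition, rounding commutes with restriction to $E$. Therefore
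$$
(\mathcal L+E)|_E=\nu^*\mathcal O(d)-\nu^*\dv g+\big(K_{E/E_X}-\lfloor\nu^*\Delta\rfloor\big).
$$
The last term is effective because $\Delta$ is klt. So $g\in H^0(E_X,\mathcal O(d))$ gives a section of $(\mathcal L+E)|_E$.

By \eqref{E:res} this section lifts to a rational function $F$ with $\dv F+\mathcal L+E\geq0$. Every prime divisor of $G$ has a nonpositive coefficient in $\mathcal L+E$, so $F\in\C[G]$. The coefficient of $E$ is $-d$, and by construction $\ini F=g$.

Finally, by Lemmas \ref{L:Delta} and \ref{L:pole}, the coefficient of $D$ in $\mathcal L$ is at most
$$
-\kappa-1+\Big\lceil\eta\ord_DH+\frac mn+\kappa+\frac25\Big\rceil .
$$
For small $\eta$ this is at most $l=\lfloor m/n+\frac25\rfloor$. By Lemma \ref{L:pole} we get $F\in\cM_l$, and so $g\in\cI_l$.
\end{proof}

\begin{lemma}\label{L:power}
For all $n\geq1$ we have $\delta(g^n)=n\delta(g)$.
\end{lemma}
\begin{proof}
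By subadditivity, the limit $a=\lim\delta(g^n)/n$ exists and equals the infimum. Lemma \ref{L:lifting}, applied to $g^j$ with $n\to\infty$, gives
$$
0\leq\delta(g^j)-ja\leq\tfrac25\qquad\text{for all }j\geq1 .
$$
Put $r=\delta(g)-a$. Since $\delta$ takes integer values, $\delta(g^j)-ja$ is congruent to $jr$ modulo $1$. If $r>0$, then the least $j$ with $jr>\frac25$ satisfies $jr\leq\frac45$, which contradicts the displayed bound. So $a=\delta(g)$, and the same bound gives $\delta(g^j)=j\delta(g)$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T:main}]
Let $g\in\cP_k$ be nonzero and homogeneous of degree $d$. By Remark \ref{R:reduction} we must show that $\delta(g)\leq k$. This is clear if $d\leq k$, so let $d>k$.

For $x\in O$ and $y\in\g$ the polynomial $g(x+ty)=t^dg(y+x/t)$ is divisible by $t^{d-k}$. So $g$ vanishes to order at least $d-k$ along the smooth variety $O$. By Lemma \ref{L:quadrics}, $g$ lies in $\mathfrak a_2^{d-k}$ locally on $\g\setminus\{0\}$. Hence there is $n\geq1$ such that $\xi^ng\in\mathfrak a_2^{d-k}$ for every linear form $\xi$. Then $\xi^ng$ is a sum of products of $d-k$ quadrics from $\cI_1$ and $n+d-2(d-k)$ linear forms, so
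$$
\xi^ng\in\cI_{n+k}.
$$

Suppose that $l=\delta(g)>k$. For $\xi\neq0$, Lemma \ref{L:power} gives
$$
n\,\delta(\xi g)=\delta(\xi^ng\cdot g^{n-1})\leq n+k+(n-1)l<n(l+1).
$$
Thus $\xi g\in\cI_l$ for every linear form $\xi$. Now write $g^{d+1}=g\cdot g^d$ and expand the first factor in monomials. This expresses $g^{d+1}$ as a sum of products of $d$ polynomials of the form $\xi g$. Therefore $\delta(g^{d+1})\leq dl$. But $\delta(g^{d+1})=(d+1)l$ by Lemma \ref{L:power}, and $l>0$. This contradiction shows that $\cP_k=\cI_k$, and the theorem follows.
\end{proof}

\begin{thebibliography}{LMP}
\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Progr. Math. 231, Birkh\"auser, 2005.
\bibitem[FFL]{FFL} B. Feigin, E. Feigin and P. Littelmann, \emph{Zhu's algebras, $C_2$-algebras and abelian radicals}, J. Algebra 329 (2011), 130--146; arXiv:0907.3962.
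\bibitem[FL]{FL} E. Feigin and P. Littelmann, \emph{Zhu's algebra and the $C_2$-algebra in the symplectic and the orthogonal cases}, J. Phys. A 43 (2010), 135206; arXiv:0911.2957.
\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, \emph{Vertex operator algebras associated to representations of affine and Virasoro algebras}, Duke Math. J. 66 (1992), 123--168.
\bibitem[GG]{GG} M. R. Gaberdiel and T. Gannon, \emph{Zhu's algebra, the $C_2$ algebra, and twisted modules}, Contemp. Math. 497 (2009), 65--78; arXiv:0811.3892.
\bibitem[H]{H} C. Hague, \emph{The induced PBW filtration, Frobenius splitting of double flag varieties, and Wahl's conjecture}, preprint, 2013.
\bibitem[HT]{HT} J. Herzog and N. V. Trung, \emph{Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals}, Adv. Math. 96 (1992), 1--37.
\bibitem[LMP]{LMP} V. Lakshmibai, V. B. Mehta and A. J. Parameswaran, \emph{Frobenius splittings and blow-ups}, J. Algebra 208 (1998), 101--128.
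\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.
\bibitem[PT]{PT} M. Primc and G. Trup\v cevi\'c, \emph{Linear independence for $C_\ell^{(1)}$ by using $C_{2\ell}^{(1)}$}, arXiv:2403.06881.
\end{thebibliography}

\end{document}
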